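# Hook immanant characters by doubling the shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesnevich proved that every immanant character indexed by a hook is a sum of Stanley–Stembridge characters. We give a half-page proof that treats all skew shapes at once. The summands are explicit: replace $\mu/\nu$ by $(2\mu+\delta)/(2\nu+\delta)$ and delete the first box from some of its rows. We recover Lesnevich's formula term by term. The same idea proves the Stanley–Stembridge decomposition conjecture for an arbitrary partition $\theta$ whenever consecutive parts of $\nu$ differ by at least $\theta_2-1$.

## 1. Introduction

Fix $n\ge 1$ and put $\delta=(n-1,\dots,1,0)$. Vectors in $\mathbb Z^n$ are compared entrywise, and $\mathbf 1_J$ is the indicator vector of $J\subseteq[n]=\{1,\dots,n\}$.

A *skew shape* $\mu/\nu$ is a pair of weakly decreasing vectors in $\mathbb Z^n$ with $0\le\nu\le\mu$. Its size is $N=\sum_j(\mu_j-\nu_j)$, which we assume positive. Row $j$ is *empty* if $\mu_j=\nu_j$. Empty rows may occur anywhere, so $n$ may exceed the number of rows of the diagram.

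For $\theta\vdash N$, the Kostka number $K_{\theta,c}$ counts semistandard tableaux of shape $\theta$ and content $c$. It is $0$ if $c$ has a negative entry. Stembridge's *immanant character* [5] is the class function on $S_n$ given by

$$
\Gamma^\theta_{\mu/\nu}(g)=\frac{n!}{|C(g)|}\sum_{w\in C(g)}K_{\theta,\;\mu+\delta-w(\nu+\delta)}. \tag{1}
$$

Here $C(g)$ is the conjugacy class of $g$, and $(wv)_i=v_{w^{-1}(i)}$. The inner product of $\Gamma^\theta_{\mu/\nu}$ with a virtual character $\phi$ is the coefficient of $s_\theta$ in the $\phi$-immanant of the Jacobi–Trudi matrix of $\mu/\nu$.

The one-row case $\Gamma_{\mu/\nu}:=\Gamma^{(N)}_{\mu/\nu}$ is called a *Stanley–Stembridge character*. Stanley and Stembridge [4, Conjecture 5.1] conjectured that every $\Gamma^\theta_{\mu/\nu}$ is a nonnegative integer sum of Stanley–Stembridge characters. As in [2, §4], the summands are characters of the same group $S_n$, and their shapes may have any size.

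### Known results

- Stanley and Stembridge [4] treated skew shapes containing no $2\times2$ square.
- Lesnevich [2, Theorem A and Corollary 4.3] proved the conjecture for every hook $\theta$ and every skew shape. For shapes without empty rows he gave an explicit formula in terms of Hessenberg functions. His is the simplest earlier proof of the hook case that I know.
- A recent preprint of Zeng, Hasan, Yang, Meng and Kvinge [6] extends the result to $\theta_2\le2$. I rely on the authors' summary [6, §4.5] for its method: they extend the hook calculation to a generating function and factor the resulting alternating sums.
- Hikita [1] proved that every Stanley–Stembridge character is a nonnegative combination of Young permutation characters. Hence each case of the conjecture shows that $s_\theta$ has nonnegative coefficient in every monomial immanant of the corresponding Jacobi–Trudi matrix.

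None of these results is used in the proofs below.

### What is new

We prove Lesnevich's theorem through the following identity.

**Theorem 1.** *Let $\mu/\nu$ be any skew shape of size $N$, and let $\theta=(N-k,1^k)$ with $0\le k<N$. Let $R$ be the set of nonempty rows of $\mu/\nu$, and let $p=\max R$. Then*

$$
\Gamma^{\theta}_{\mu/\nu}\;=\sum_{\substack{J\subseteq R\setminus\{p\}\\ |J|=k}}\Gamma_{(2\mu+\delta)/(2\nu+\delta+\mathbf 1_J)} .
$$

*In particular, $\Gamma^\theta_{\mu/\nu}$ is a nonnegative integer sum of Stanley–Stembridge characters.*

Like Lesnevich, we work one permutation at a time and encode a hook tableau by its first column. The new step is to double the shape. For integers $x$ and $y$, the inequality $2x\ge 2y+\varepsilon$ says $x\ge y$ when $\varepsilon=0$, and $x>y$ when $\varepsilon=1$. Doubling therefore lets us make any chosen inequalities strict while staying among skew shapes. The proof needs no Hessenberg functions, no induced characters and no reduction to shapes without empty rows.

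Section 2 is the whole proof. Section 3 recovers Lesnevich's explicit formula and compares the two arguments. Section 4 extends the identity to every $\theta$ under the hypothesis $\nu_j-\nu_{j+1}\ge\theta_2-1$, which is vacuous for hooks. To my knowledge, the identity and this extension are new.

### Notation

The only outside fact we use is that $K_{\theta,c}$ is unchanged when the entries of $c$ are permuted [3, Theorem 7.10.2]. In particular, we may reverse the alphabet. From now on, **tableaux weakly decrease along rows and strictly decrease down columns**.

Put $a=\mu+\delta$ and $b=\nu+\delta$. Both vectors are strictly decreasing. For $w\in S_n$, define $c=c(w)$ by

$$
c_j=a_{w(j)}-b_j .
$$

This is a rearrangement of $a-wb$, so the term of (1) indexed by $w$ is $K_{\theta,c}$.

## 2. Proof of Theorem 1

The vectors $2\mu+\delta$ and $2\nu+\delta$ are strictly decreasing. Thus $2\nu+\delta+\mathbf 1_J$ is weakly decreasing, and it is at most $2\mu+\delta$ because $J\subseteq R$. So each summand is indexed by a skew shape.

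Fix $w\in S_n$. Passing from $\mu/\nu$ to the shape indexed by $J$ replaces $a$, $b$, $c$ by $2a$, $2b+\mathbf 1_J$, $2c-\mathbf 1_J$. The one-row Kostka number with content $2c-\mathbf 1_J$ is $1$ if $\mathbf 1_J\le c$, and $0$ otherwise. By (1), it suffices to show that

$$
K_{\theta,c}=\#\{J\subseteq R\setminus\{p\}:\ |J|=k,\ \mathbf 1_J\le c\}. \tag{2}
$$

Both sides vanish unless $c\ge0$. Assume $c\geq 0$, and let $S=\{j:c_j>0\}$. We claim that $p\in S\subseteq R$.

- We have $a_i\ge a_p>b_p$ for $i\le p$, and $a_i=b_i<b_p$ for $i>p$. So $b_p$ is not an entry of $a$. Hence $c_p\ne0$, that is, $p\in S$.
- If $j\in S$, then $a_{w(j)}>b_j$, and $a_{w(i)}\ge b_i>b_j$ for all $i<j$. So at least $j$ entries of $a$ exceed $b_j$. Hence $a_j>b_j$, that is, $j\in R$.

Therefore $p=\max S$, and the right side of (2) counts the $k$-subsets of $S\setminus\{p\}$. So does the left side. Indeed, a hook tableau of content $c$ has $p$ in its corner. The $k$ boxes below the corner hold any $k$ distinct letters of $S\setminus\{p\}$ in decreasing order, and the unused letters then fill the first row in exactly one way. ∎

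## 3. Lesnevich's explicit formula

Theorem 1 already contains Theorem A of [2]. We now check that it also gives the formula and multiplicities stated there.

The *Hessenberg function* of a skew shape is $h(j)=\max\{i:a_i\ge b_j\}$. We have $c(w)\ge0$ exactly when $w(j)\le h(j)$ for all $j$. So $\Gamma_{\mu/\nu}$ depends only on $h$, and it is written $\Gamma_h$.

The shape indexed by $J$ in Theorem 1 has Hessenberg function

$$
h^J(j)=\max\{i:\ 2a_i\ge 2b_j+(\mathbf 1_J)_j\}=
\begin{cases}
h(j)-1&\text{if } j\in J\text{ and }a_{h(j)}=b_j,\\
h(j)&\text{otherwise.}
\end{cases}
$$

The last expression is Lesnevich's definition of $h^J$. Suppose, as he does, that no row is empty. Then $R\setminus\{p\}=[n-1]$, identity (2) is his Theorem 4.2, and Theorem 1 reads

$$
\Gamma^\theta_{\mu/\nu}=\sum_{J\subseteq[n-1],\ |J|=k}\Gamma_{h^J}.
$$

Let $E=\{j\in[n-1]:a_{h(j)}=b_j\}$. The function $h^J$ determines, and is determined by, $J\cap E$. It therefore occurs $\binom{n-1-|E|}{k-|J\cap E|}$ times in the sum. This gives all of his Corollary 4.3.

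**Example.** Take $\theta=(6,1,1)$ and $\mu/\nu=(3,3,3,1)/(1,1,0,0)$. The doubled shape is $(9,8,7,2)/(5,4,1,0)$, so

$$
\Gamma^\theta_{\mu/\nu}=\Gamma_{(9,8,7,2)/(6,5,1,0)}+\Gamma_{(9,8,7,2)/(6,4,2,0)}+\Gamma_{(9,8,7,2)/(5,5,2,0)}.
$$

The three Hessenberg functions are $(2,3,4,4)$, $(2,3,3,4)$ and $(3,3,3,4)$, in agreement with [2, Example 4.4].

**Comparison of the proofs.** Both proofs count hook tableaux and then sum over a conjugacy class. The remaining steps of [2] are replaced as follows.

| Step in [2] | In Section 2 |
|---|---|
| Translate characters into Hessenberg functions (Lemmas 2.12 and 2.14). | Not needed. |
| Verify that each $h^J$ is a Hessenberg function (proof of Theorem 4.2), and use that every Hessenberg function comes from a skew shape (stated at the end of §4). | The shapes are written down. |
| Determine which permutations $h^J$ admits (proof of Theorem 4.2). | $2c\ge\mathbf 1_J$ if and only if $c\ge\mathbf 1_J$. |
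| Move empty rows to the bottom by conjugation, then remove them by an induced-character computation (Propositions 3.1 and 3.2, proved in the appendix). | The observation $p\in S\subseteq R$. |

## 4. Beyond hooks

This section is not needed for Theorem 1. It shows that doubling also works for other partitions $\theta$, provided the parts of $\nu$ are far enough apart.

For a tableau $T$, let $t(T)$ be the content of the part of $T$ below the first row. Define $u(T)\in\mathbb Z^n$ by

$$
u(T)_j=\max\{2t(T)_j-1,\,0\}.
$$

**Theorem 2.** *Let $\mu/\nu$ be a skew shape of size $N$, and let $\theta\vdash N$ have second part $d\ge1$. Suppose that $\nu_j-\nu_{j+1}\ge d-1$ for $1\le j<n$. Then*

$$
\Gamma^\theta_{\mu/\nu}=\sum_T\Gamma_{(2\mu+\delta)/(2\nu+\delta+u(T))},
$$

*where $T$ runs over the tableaux of shape $\theta$ and content $\mu-\nu$.*

For $d=1$ the hypothesis always holds, and the statement is Theorem 1 with $k\ge1$.

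*Proof.* Put $e=\mu-\nu$. A letter occurs at most once in each column, so $t(T)_j\le d$ and $0\le u(T)_j\le 2d-1$. Consecutive entries of $2\nu+\delta$ differ by at least $2d-1$, and $u(T)\le 2e$. Hence each summand is indexed by a skew shape.

Fix $w\in S_n$ and let $c=c(w)$. Since $2c\ge u(T)$ if and only if $c\ge t(T)$, it suffices, as in Section 2, to prove

$$
K_{\theta,c}=\#\{T\text{ of shape }\theta\text{ and content }e:\ t(T)\le c\}. \tag{3}
$$

Both sides vanish unless $c\ge0$. If $w$ is the identity, then $c=e$ and (3) is clear. So assume that $c\ge0$ and $w\ne\mathrm{id}$, and let $q$ be the largest index moved by $w$. The hypothesis gives $b_i\ge b_j+d$ for all $i<j$. This has two consequences.

**(a)** *If $t\le c$ and every $t_j\le d$, then $t\le e$.*

Indeed, $a_{w(j)}\ge b_j+t_j$, and $a_{w(i)}\ge b_i\ge b_j+t_j$ for $i<j$. So at least $j$ entries of $a$ are at least $b_j+t_j$. Hence $a_j\ge b_j+t_j$.

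**(b)** *We have $c_j=e_j$ for $j>q$, and $c_q>e_q\ge d$.*

The equalities hold because $w$ fixes each $j>q$. Since $w(q)<q$, we have $c_q>e_q$. Finally, $q=w(i)$ for some $i<q$, so $a_q\ge b_i\ge b_q+d$.

Now let $U$ be a tableau of shape $(\theta_2,\theta_3,\dots)$ whose content $t$ satisfies $t\le c$. By (a), also $t\le e$. Complete $U$ to two fillings of $\theta$, of contents $c$ and $e$, by writing the unused letters in weakly decreasing order in a new first row. Every tableau counted on either side of (3) arises in this way from exactly one $U$. It remains to show that if one of the two fillings, $T$, is a tableau, then so is the other, $T'$.

By (b), $T$ contains at least $d$ copies of $q$. They lie in distinct columns, so the first $d$ entries of the first row of $T$ are at least $q$. Also by (b), the first rows of $T$ and $T'$ contain the same letters greater than $q$, with the same multiplicities. Let $m$ be the number of these entries in each first row.

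If $m\ge d$, the two first rows agree in their first $d$ positions. If $m<d$, the first row of $T$ has $q$ in columns $m+1,\dots,d$. Then all copies of $q$ in $U$ lie in the first $m$ columns, so $t_q\le m$. By (b), the first row of $T'$ contains at least $d-t_q\ge d-m$ copies of $q$. So again the two first rows agree in their first $d$ positions.

Since $U$ has only $d$ columns, $T'$ is a tableau. This proves (3). ∎
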